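\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\reg}[1]{\mathsf{#1}}
\newcommand{\wotro}{\textsf{WOTRO}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Had}{\mathrm{Had}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Rewinding Does Not Rescue Fiat-Shamir,\\ Even with Shared Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

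\begin{document}
\maketitle

\begin{abstract}
A weak one-time random oracle (\wotro) turns an $n$-bit commitment into an $m$-bit challenge that a cheating prover cannot force to equal a prescribed function of the commitment. Dupuis, Lamontagne and Salvail showed that when $n-m\in\omega(\lg n)$, no one-message protocol for it, whatever entangled state the parties share, can be based on a cryptographic game by a reduction that uses the adversary as a quantum channel. They left open the case of reductions that run the adversary coherently and in reverse.

We prove the impossibility for these reductions, and for all lengths at which it can hold. For every protocol we give a unitary attack that can be simulated together with its inverse, conjugate, transpose and controlled versions, and with superposition queries to the target function. Simulating $q$ queries with error $\epsilon$ takes time polynomial in $q$ and $\lg(1/\epsilon)$, for all $n$ and $m$. Consequently, a universal Fiat-Shamir transform with negligible soundness error has a black-box proof if and only if $m-n\in\omega(\lg n)$, where no assumption is needed. The barrier extends to reductions with exponentially small advantage and to reductions with quantum advice about the adversary.

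We also determine how much security survives when $m<n$. With $v=(2^m-1)/2^n$, the best provable probability of stopping a cheating prover is $v/4+O(v^2)$. It is attained unconditionally with $4n$ EPR pairs.
\end{abstract}

\tableofcontents

\section{Introduction}

Many quantum security proofs do more than run an adversary and read its answer. They run it coherently, test the result, and undo the computation. This is how zero knowledge, knowledge soundness and the soundness of succinct arguments are proved against quantum attacks~\cite{Wat09,Unr12,CMSZ21}. A barrier that only concerns forward calls to a channel leaves all such proofs available. We close this gap for the Fiat-Shamir transform.

\paragraph{The Fiat-Shamir Transform.}
In a $\Sigma$-protocol the prover sends a commitment $a\in\bits^n$, receives a random challenge $y\in\bits^m$, and responds. For a false statement, special soundness leaves at most one challenge $f(a)$ that can be answered. Fiat and Shamir~\cite{FS86} remove the interaction by computing $y$ as a hash of $a$. The result is sound as long as the prover cannot arrange that $y=f(a)$. A random oracle guarantees this even against quantum provers~\cite{DFMS19,LZ19}. An instantiation is \emph{universal} if it works for all $\Sigma$-protocols with the given message lengths.

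\paragraph{\wotro{} and the CRQS Model.}
Dupuis, Lamontagne and Salvail~\cite{DLS24} asked whether entanglement can replace the random oracle. In their \emph{common reference quantum state} (CRQS) model, the parties start with the two halves of an efficiently preparable state. The prover obtains $y$ from a measurement that depends on $a$, and the verifier checks the announcement against its own half. Such a protocol is a $\delta$-secure \wotro{} if, for every $f$, a cheating prover gets a pair $(a,f(a))$ accepted with probability at most $1-\delta$. The model includes keyed hash functions, correlated randomness, and protocols in which the verifier first sends a message.

\paragraph{Known Impossibility Results.}
Bitansky \emph{et al.}~\cite{BDG13} ruled out classical black-box reductions from universal Fiat-Shamir hash functions to cryptographic games. Their method, formalized by Wichs~\cite{Wic13}, is to exhibit an inefficient attack whose behaviour can be simulated efficiently. The main theorem of~\cite{DLS24} extends this to the CRQS model, with three restrictions.
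\begin{enumerate}
\item The reduction sees the adversary only as a channel. The authors expect that reversible access calls for new techniques, and doubt that even the result of~\cite{BDG13} survives it.
\item The lengths must satisfy $n-m\in\omega(\lg n)$. Their attack fails with probability $O(\sqrt{(n+k)2^{m-n}})$, where $k$ is the number of qubits held by the prover. The case $m=n$ is not covered.
\item The error bound of their simulation is $2^{-\Theta(n-m)}$ up to polynomial factors. It says nothing about reductions with a smaller advantage.
\end{enumerate}
The first restriction cannot be lifted generically. Goldin~\cite{Gol26} shows that queries to a dilation of a channel can be exponentially more useful than queries to the channel.

\paragraph{Positive Results \& Related Work.}
Known hash functions for Fiat-Shamir make either the assumption or the reduction depend on the target $f$. The assumptions of~\cite{KRR17,CCRR18} quantify over all functions, so the game changes with $f$. The construction of~\cite{PS19} uses a circuit for $f$ of bounded size. D\"ottling and Mour~\cite{DM24} give lower bounds for black-box constructions of such hash functions from generic primitives.

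Recent quantum barriers concern other tasks. Tomer and Zhandry~\cite{TZ25} handle superposition queries to classical adversaries against three-message proofs of quantumness. Barhoush \emph{et al.}~\cite{BMNY26} treat non-interactive classical verification of quantum computation. Spooner and Tromanhauser~\cite{ST26} study straight-line compilers for protocols with quantum messages. To our knowledge, \cite{DLS24} remains the strongest result on the present question.

\subsection{Our Contributions}

We remove all three restrictions. Throughout the paper,
\[
N=2^n,\qquad M=2^m,\qquad \lambda=\frac NM,\qquad v=\frac{M-1}{N}.
\]
Our main result is an attack that stays simulatable when all its wires are exposed.

\begin{theorem}[informal version of Theorems~\ref{thm:attack} and~\ref{thm:sim}]
For all $n,m$ and every perfectly correct \wotro{} protocol in the CRQS model, there are unitary provers $E_f$ that hit a random target $f$ with probability at least $N/(N+M-1)$. Any $q$ queries to $E_f$, to its inverse, conjugate, transpose and controlled versions, and to $f$ itself, can be simulated with error $\epsilon$ in time polynomial in $q$, $\lg(1/\epsilon)$ and the size of the honest prover.
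\end{theorem}

We call a reduction with this kind of access a \emph{rewinding reduction}. Reductions with channel access are a special case.

\begin{theorem}[informal version of Corollaries~\ref{cor:barrier}, \ref{cor:fs} and~\ref{cor:match}]
For \wotro{} and for universal Fiat-Shamir in the CRQS model, a rewinding reduction to a secure game can establish
\begin{enumerate}
\item a negligible cheating probability if and only if $m-n\in\omega(\lg n)$;
\item a cheating probability of at most $1-1/\poly(n)$ if and only if $n-m\le O(\lg n)$.
\end{enumerate}
In both cases the positive direction needs no assumption.
\end{theorem}

The impossibilities hold however small the reduction's advantage is, down to $2^{-\poly(n)}$. For inverse-polynomial advantage they also hold when the reduction receives quantum advice about the adversary, provided the game is secure against quantum advice. The first item applies in particular to ordinary keyed hash functions with $m=n$.

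Finally, we find the optimal security to first order.

\begin{theorem}[informal version of Corollaries~\ref{cor:barrier} and~\ref{cor:match}]
Consider perfectly correct protocols, and proofs that are either statistical or rewinding reductions to a game secure against quantum advice. As $n-m\to\infty$, the largest provable $\delta$ is $v/4+O(v^2)$. As $m-n\to\infty$, the smallest provable cheating probability is $(1+o(1))2^{n-m}$. Both are attained unconditionally.
\end{theorem}

Thus computational assumptions add nothing to first order, but entanglement does. With a classical setup, an unbounded prover can try the honest strategy on all $N$ inputs, which forces $\delta\le(1-1/M)^N\le e^{-\lambda}$. With EPR pairs, $\delta$ is of order $1/\lambda$.

\paragraph{Scope.}
As in~\cite{DLS24}, oracle calls have unit cost and are made at the reduction's own security parameter. The reduction must work for inefficient quantum adversaries, and the game is independent of the target. We do not rule out proofs that use the adversary's code or its efficiency. When $|n-m|$ is bounded, we determine the optimal $\delta$ only up to a constant factor.

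\section{Technical Overview}

\subsection{A Unitary Attack}

The attack of~\cite{DLS24} keeps those measurement operators of the honest prover that agree with a random $f$. We start from the same idea, applied coherently. Run the honest prover on a uniform superposition of inputs, project onto $y=f(a)$, and rescale. This gives a linear map $W_f$ whose outputs hit $f$ and which, on average, is accepted as often as the honest prover.

The map $W_f$ is not physical, and its norm can be exponential. We therefore use it as a \emph{Hamiltonian}:
\[
H_f=\begin{pmatrix}0&W_f^\dagger\\ W_f&0\end{pmatrix},\qquad E_f=e^{-i\pi H_f/2}.
\]
The operator $E_f$ is unitary for every $f$, and it acts like $-iW_f$ on singular values near $1$. Such Hamiltonians appear in the polar decomposition algorithm of Lloyd \emph{et al.}~\cite{LBD20}, and the resulting measurement is close to the pretty good measurement~\cite{HW94}. To analyse it we only need the singular values to be near $1$ on average. A second moment suffices for this, so the dimension of the shared state never enters.

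\subsection{Simulating the Attack}

Following Zhandry~\cite{Zha19}, we hold $f$ in superposition and view it as a database that is initially empty. One application of $H_f$ touches a single entry, even though $H_f$ depends on all of $f$.

The main observation is that the exponential rescaling in $W_f$ disappears in this view. At a point $a$ outside the database, projecting onto $f(a)=y$ has amplitude $M^{-1/2}$, which cancels the rescaling. What remains is the efficient operation of writing $(a,y)$ into the database. The $t$ points already present contribute norm at most $\sqrt t$. On small databases, $H_f$ is thus a short linear combination of efficient unitaries, and we can apply Hamiltonian simulation. The $\sqrt t$ growth is slow enough that the database exceeds polynomial size only with exponentially small amplitude. Running the adversary backwards just changes the sign of the Hamiltonian.

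\subsection{A Matching Protocol}

The protocols of~\cite{DLS24} measure EPR pairs in one of many mutually unbiased bases. We do so on four blocks and let the challenge be a cubic polynomial in $a$ whose coefficients are the outcomes. For \emph{every} target, the resulting measurement operators have low moments like those of independent random operators. One moment lemma then yields both the attack and the security proof, with the same constant $1/4$.

\section{Notations \& Preliminaries}

We assume $m\ge1$. Targets $f:\bits^n\to\bits^m$ are uniform in every expectation $\E$. Registers are written in sans serif, and $\Had$ is the Hadamard transform on a register. We write $O_f\ket{a,z}=\ket{a,z\oplus f(a)}$.

\subsection{Protocols and Reductions}

\begin{definition}[\wotro{} in the CRQS model, after~\cite{DLS24}]
A protocol $\Pi$ consists of a state on registers $\reg P\reg V$, a prover and a verifier. On input $a$, the prover measures $\reg P$, obtains $y\in\bits^m$ and a string $w$, and sends $(a,y,w)$. The verifier measures $\reg V$ according to this message and accepts or rejects. Its \emph{correctness} $\gamma$ is the honest acceptance probability for uniform $a$.

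A cheating prover \emph{hits} $f$ when its message is accepted and $y=f(a)$. The protocol is statistically \emph{$\delta$-secure} if no prover hits any fixed $f$ with probability above $1-\delta$.
\end{definition}

The honest challenge is also required in~\cite{DLS24} to be close to uniform. Our protocols satisfy this exactly, and our attacks do not use it.

We write the honest prover as a circuit $U=\sum_a\proj a_{\reg A}\otimes U_a$. Here $U_a$ acts on $\reg P$ and on ancillas initialised to zero, which include the output registers $\reg Y$ and $\reg W$. Let $P^a_y$ be the POVM element on $\reg P$ for the challenge $y$ on input $a$, so that $\sum_yP^a_y=I$. Let $s\ge n+m$ bound the circuit sizes of the setup, the prover and the verifier.

A \emph{unitary prover} is a unitary on $\reg P$ and polynomially many ancillas. It is run with the ancillas set to zero, and its message is obtained by measuring $\reg{AYW}$.

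A \emph{game} $\mathcal G$~\cite{HH09} is a possibly inefficient challenger together with a threshold $c$. The advantage of an adversary is its winning probability minus $c$. Communication may be quantum. The game is secure if efficient quantum adversaries have at most negligible advantage.

\begin{definition}[Rewinding reduction]\label{def:red}
A \emph{$(T,\ell,\kappa)$-rewinding reduction} from the $\delta$-security of $\Pi$ to $\mathcal G$ is an interactive circuit $\mathcal R$ with $T$ gates and an $\ell$-qubit advice register. It may use gates for controlled $\mathcal U$, $\mathcal U^\dagger$, $\overline{\mathcal U}$, $\mathcal U^{\mathsf T}$ and $O_f$, and it holds all the wires of $\mathcal U$. Whenever a unitary prover $\mathcal U$ hits $f$ with probability above $1-\delta$, there must be an advice state with which $\mathcal R$ wins $\mathcal G$ with probability at least $\kappa$.
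\end{definition}

The circuit $\mathcal R$ may depend on the number of wires of $\mathcal U$. Our attacks add only one qubit to the honest prover's circuit.

\subsection{Tools}

\begin{lemma}[Hamiltonian simulation~\cite{BCC15}]\label{lem:lcu}
Let $H=\sum_{j=1}^J\alpha_jU_j$ be Hermitian, where $\alpha_j>0$, $\sum_j\alpha_j\le\alpha$, and each unitary $U_j$ has a circuit of size $c'$. Then $e^{\pm i\pi H/2}$ can be implemented with error $\epsilon$ in diamond norm using $\poly(J,\alpha,c',\lg(1/\epsilon))$ gates.
\end{lemma}

The next two lemmas are proved in Appendix~\ref{app}. A \emph{state} $\omega$ is a positive linear functional with $\omega(I)=1$. Put $\sigma^2=(M-1)/M^2$, so that $N\sigma^2/\lambda^2=v$.

\begin{lemma}[Moments]\label{lem:mom}
Let $\omega$ be a state and let $\Delta_b$ be at most $N$ Hermitian operators of norm at most $1$. Suppose that
\begin{enumerate}
\item $\omega$ vanishes on any product of at most four $\Delta_b$'s in which some index occurs exactly once;
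\item $\omega(\Delta_b^2)\le\sigma^2$, and for $b\ne c$ both $|\omega(\Delta_b^2\Delta_c^2)|$ and $\omega(\Delta_b\Delta_c^2\Delta_b)$ are at most $\sigma^4$.
\end{enumerate}
Then $\Xi=\lambda^{-1}\sum_b\Delta_b$ satisfies
\[
\omega(\Xi)=0,\qquad \omega(\Xi^2)=\lambda^{-2}\sum_b\omega(\Delta_b^2)\le v,\qquad \omega(\Xi^3)=\lambda^{-3}\sum_b\omega(\Delta_b^3).
\]
If $v\le1/4$, then also $\omega(\Xi^4)\le4v^2$.
\end{lemma}

\begin{lemma}\label{lem:scalar}
For $x\ge0$, let $z=\sin(\pi x/2)$ and $t=x^2-1$. Then
\[
xz\ge\frac{3x^2-x^4}{2}\qquad\text{and}\qquad
\frac{xz(3-z^2)}2\ge1+\frac t2-\frac{t^2}8+\frac{t^3}{16}-\frac{9t^4}{16}.
\]
\end{lemma}

\section{Impossibility of \wotro{} under Rewinding Reductions}

\subsection{The Hamiltonian Attack}

Let $K=U\,\Had_{\reg A}$. Let $Q_0$ project onto the subspace where $\reg A$ and the honest prover's ancillas are zero, and let
\[
Q_f=\sum_a\proj{a,f(a)}_{\reg{AY}}.
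\]
Fix a parameter $\mu\ge\max\{1,\lambda\}$ and add one qubit $\reg B$. Define
\begin{equation}\label{eq:def}
W_f=\sqrt{N/\mu}\;Q_fKQ_0,\qquad
H_f=\ket1\bra0_{\reg B}\otimes W_f+\ket0\bra1_{\reg B}\otimes W_f^\dagger,\qquad
E_f=e^{-i\pi H_f/2}.
\end{equation}

For the sharp constant we use a second attack. Let $\Phi_\varphi=\proj0_{\reg B}+e^{i\varphi}\proj1_{\reg B}$ and
\[
R_\varphi=\Phi_\varphi E_f\Phi_\varphi^\dagger,\qquad E'_f=R_{\pi/3}R_{-\pi/3}R_{\pi/3}.
\]
This sequence is a known composite pulse~\cite{CLJ03}, closely related to Grover's fixed-point search~\cite{Gro05}. It cancels first-order errors in the rotation angle.

\begin{theorem}[Hamiltonian adversaries]\label{thm:attack}
Let $\Pi$ have correctness $\gamma$.
\begin{enumerate}
\item Take $\mu=\lambda(1+v)$. If $\gamma\ge v(1-\gamma)$, then $E_f$ hits $f$ with average probability at least
\[
\frac{\big(\sqrt\gamma-\sqrt{v(1-\gamma)}\big)^2}{1+v}.
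\]
For $\gamma=1$, this is $N/(N+M-1)$.
\item Suppose $v\le1/4$ and $\gamma=1$, and take $\mu=\lambda$. Then $E'_f$ hits $f$ with average probability at least $1-v/4-5v^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both values of $\mu$ are admissible, since $\lambda(1+v)=\lambda+1-1/M\ge1$ and since $v\le1/4$ implies $\lambda\ge2$.

Let $\Psi$ be a purification of the shared state, with $\reg A$, $\reg B$ and all ancillas set to zero. After adding an ancilla to $\reg V$, acceptance is described by a projector $Q_{\rm acc}$. It is controlled on $\reg{AYW}$, so it commutes with $Q_f$.

\emph{From overlap to success.}
Put $\xi_f=(\ket1\bra0\otimes W_f)\Psi$. We have $Q_f\xi_f=\xi_f$ and $\E Q_f=I/M$, so
\[
\E\|\xi_f\|^2=\lambda/\mu,\qquad \E\|Q_{\rm acc}Q_f\xi_f\|^2=\gamma\lambda/\mu.
\]
Let $\mathcal U_f$ be either attack and let $p=\E\|Q_{\rm acc}Q_f\mathcal U_f\Psi\|^2$ be its average hitting probability. Write $\sqrt\gamma=\cos\alpha$ and $\sqrt p=\cos\alpha'$, with angles in $[0,\pi/2]$. Splitting along the projector $Q_{\rm acc}Q_f$ and applying Cauchy-Schwarz gives
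\[
\sqrt{\mu/\lambda}\;\big|\E\langle\xi_f,\mathcal U_f\Psi\rangle\big|\le\cos\alpha\cos\alpha'+\sin\alpha\sin\alpha'=\cos(\alpha'-\alpha).
\]
If the left side is at least $\cos\beta$ for some $\beta\in[0,\pi/2]$, then $\alpha'\le\alpha+\beta$. Hence
\begin{equation}\label{eq:angle}
\sqrt p\ge\sqrt\gamma\cos\beta-\sqrt{1-\gamma}\sin\beta.
\end{equation}

\emph{Moments.}
On the range of $Q_0$,
\[
S_f:=W_f^\dagger W_f=\frac1\mu\sum_aP^a_{f(a)}=\frac\lambda\mu(I+\Xi),
\]
where $\Xi=\lambda^{-1}\sum_a\Delta_a$ and $\Delta_a=P^a_{f(a)}-I/M$. The $\Delta_a$ are independent and have mean zero. They satisfy $-I/M\le\Delta_a\le I$ and
\[
\E\Delta_a^2=\frac1M\sum_y(P^a_y)^2-\frac I{M^2}\le\sigma^2I.
\]
Therefore Lemma~\ref{lem:mom} applies to the state $\omega(\cdot)=\E\bra\Psi\cdot\ket\Psi$ on $f$-dependent operators.

Take a singular value $x>0$ of $W_f$, with right and left singular vectors $r$ and $l$. Put $z=\sin(\pi x/2)$ and $z'=\cos(\pi x/2)$. On the span of $\ket0r$ and $\ket1l$, the operator $E_f$ has diagonal entries $z'$ and off-diagonal entries $-iz$. It fixes $\ket0r$ when $W_fr=0$.

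\emph{Part 1.}
By the preceding description and Lemma~\ref{lem:scalar},
\[
i\,\E\langle\xi_f,E_f\Psi\rangle=\omega\Big(\sqrt{S_f}\,\sin\big(\tfrac\pi2\sqrt{S_f}\big)\Big)\ge\frac{3\omega(S_f)-\omega(S_f^2)}2.
\]
Here $\omega(S_f)=\lambda/\mu=1/(1+v)$ and $\omega(S_f^2)\le(\lambda/\mu)^2(1+v)=1/(1+v)$. We can thus take $\cos\beta=(1+v)^{-1/2}$ in~\eqref{eq:angle}, which proves the claim.

\emph{Part 2.}
Multiplying the three $2\times2$ matrices shows that the amplitude of $E'_f$ from $\ket0r$ to $\ket1l$ is
\[
-izz'^2\big(2e^{i\pi/3}+e^{-i\pi/3}\big)-iz^3=-iz\big(1+z'^2e^{i\pi/3}\big).
\]
After multiplication by $i$, its real part is $z(3-z^2)/2$. Now $S_f=I+\Xi$, so Lemma~\ref{lem:scalar} gives
\[
\big|\E\langle\xi_f,E'_f\Psi\rangle\big|\ge1-\frac{\omega(\Xi^2)}8+\frac{\omega(\Xi^3)}{16}-\frac{9\,\omega(\Xi^4)}{16}.
\]
Since $\Delta_a^3\ge-\Delta_a^2/M$, we have $\omega(\Xi^3)\ge-v/N\ge-v^2$. The right side is therefore at least $1-v/8-37v^2/16$, which is positive. By~\eqref{eq:angle}, $p$ is at least its square, and so at least $1-v/4-5v^2$.
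\end{proof}

\subsection{Efficient Simulation of the Hamiltonian Attack}

We store $f$ in a register $\reg F=\bigotimes_a\reg F_a$, where each $\reg F_a$ has $m$ qubits. For operators $G_f$, write
\[
\widehat G=\sum_fG_f\otimes\proj f_{\reg F}.
\]
If $\reg F$ starts in the uniform superposition, then querying the purified oracles is equivalent to querying the ordinary ones for a random $f$.

A \emph{database} is a function $D:\bits^n\to\bits^m$. Its \emph{weight} is the size of $\supp D=\{a:D(a)\ne0\}$. The states
\[
\ket D=\bigotimes_a\Had\ket{D(a)}
\]
form an orthonormal basis of $\reg F$, and the uniform superposition is the database $D=0$. Let $\Lambda_t$ project onto weight at most $t$. A vector in its range is said to have weight at most $t$. It can be stored in $O(t(n+m))$ qubits by listing the nonzero entries of each $D$ in sorted order~\cite{Zha19}.

The next theorem allows a nonempty initial database, which we will need for advice.

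\begin{theorem}[Simulation]\label{thm:sim}
For all $q\ge1$, $t\ge0$ and $0<\epsilon<1$, there are a bound $L=\poly(q,t,\lg(1/\epsilon))$ and a uniform stateful simulator of size $\poly(s,q,t,\lg(1/\epsilon))$ with the following properties.

Let a computationally unbounded algorithm make $q$ queries to the purifications of controlled $E_f$, $E_f^\dagger$, $\overline{E_f}$, $E_f^{\mathsf T}$ and $O_f$. Let its initial joint state with $\reg F$ have weight at most $t$. Then:
\begin{enumerate}
\item With measurements deferred, the final joint state is within distance $\epsilon$ of a vector of weight at most $L$.
\item If the oracles are replaced by the simulator, started on the list encoding of $\reg F$, the algorithm's output changes by at most $\epsilon$ in trace distance.
\end{enumerate}
\end{theorem}

A query to $E'_f$ or to any of its variants costs three of these queries, so the theorem covers both attacks.

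\subsubsection{Proof of Theorem~\ref{thm:sim}}

We first decompose $\widehat W$. Let $\ket+=\Had\ket{0^m}$, and let $X^y$ denote bitwise addition of $y$. Define
\begin{align*}
\widehat Q&=\sum_{a,y}\proj{a,y}_{\reg{AY}}\otimes\proj y_{\reg F_a},&
Q_{\rm new}&=\sum_a\proj a_{\reg A}\otimes\proj+_{\reg F_a},\\
C&=\sum_{a,y}\proj{a,y}_{\reg{AY}}\otimes(X^y\Had)_{\reg F_a},&
J&=\sum_D\sum_{a\in\supp D}X^a_{\reg A}\otimes\proj D_{\reg F}.
\end{align*}
The projector $\widehat Q$ is the purification of $Q_f$, and $C$ is unitary.

\begin{lemma}\label{lem:dec}
We have
\begin{equation}\label{eq:dec}
\widehat W=\sqrt{\lambda/\mu}\;C\,Q_{\rm new}KQ_0+\mu^{-1/2}\,\widehat Q\,UJQ_0.
\end{equation}
Moreover, $\widehat H$ changes the weight by at most one, and $\|\widehat H\Lambda_r\|\le2\sqrt{r+1}$ for every $r$.
\end{lemma}

\begin{proof}
Insert $Q_{\rm new}+(I-Q_{\rm new})$ between $\widehat Q$ and $K$ in $\widehat W=\sqrt{N/\mu}\,\widehat QKQ_0$. Since $\proj y\,\proj+=M^{-1/2}\ket y\bra+$, we have
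\[
\widehat QQ_{\rm new}=M^{-1/2}CQ_{\rm new}.
\]
This gives the first term. Next, $\sqrt N\,KQ_0=U\sum_aX^a_{\reg A}Q_0$, and $U$ commutes with $Q_{\rm new}$. On $\ket D$, the projector $I-Q_{\rm new}$ keeps exactly the values $a\in\supp D$. Hence
\[
\sqrt N(I-Q_{\rm new})KQ_0=UJQ_0,
\]
which gives the second term.

Only $\widehat Q$ acts on $\reg F$ in the definition of $\widehat W$, and it changes a single entry. So $\widehat W$, $\widehat W^\dagger$ and $\widehat H$ change the weight by at most one.

The operator $Q_0J^\dagger JQ_0$ equals $Q_0$ times the weight, so $\|JQ_0\Lambda_r\|\le\sqrt r$. As $\mu\ge\max\{1,\lambda\}$, equation~\eqref{eq:dec} yields $\|\widehat W\Lambda_r\|\le1+\sqrt r$. Finally,
\[
\|\widehat W^\dagger\Lambda_r\|=\|\Lambda_{r+1}\widehat W^\dagger\Lambda_r\|\le\|\widehat W\Lambda_{r+1}\|\le1+\sqrt{r+1}.\qedhere
\]
\end{proof}

We now truncate the Hamiltonian to $H_L=\Lambda_L\widehat H\Lambda_L$.

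\begin{lemma}\label{lem:impl}
On lists with at most $L+1$ entries, controlled $e^{\pm i\pi H_L/2}$ can be implemented with error $\epsilon'$ using $\poly(s,L,\lg(1/\epsilon'))$ gates. There is also a unitary of size $\poly(s,L)$ on these lists that agrees with controlled $\widehat O$ on the range of $\Lambda_L$.
\end{lemma}

\begin{proof}
An efficient unitary on $\reg F_a$, controlled on $a$ and on other registers, is implemented as in~\cite{Zha19}. Reversibly move $D(a)$ from the list into a scratch register, using zero if it is absent. Apply the unitary conjugated by $\Had$, and move the value back. If $D$ has $L+1$ entries outside $a$, act as the identity instead. This defines a unitary on lists of length at most $L+1$, and it is exact on inputs of weight at most $L$.

This procedure implements $\widehat O$, $C$, and the reflections about $\widehat Q$ and $Q_{\rm new}$. In $\Lambda_L\widehat W\Lambda_L$, expanded by~\eqref{eq:dec}, the exceptional case never arises: the input has weight at most $L$, and only the entry at the current value of $\reg A$ is changed.

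On weight at most $L$ we have $J=\sum_{j=1}^LJ_j$. Here $J_j$ projects onto weight at least $j$ and then adds the $j$-th element of $\supp D$ to $\reg A$. Thus $H_L$ is a sum of $2(L+1)$ terms with coefficients at most $1$. Each term is a product of a constant number of efficient unitaries and of projectors with efficient reflections. An external control adds one more projector. Write each projector as the average of the identity and its reflection. This expresses the controlled Hamiltonian as a combination of $O(L)$ efficient unitaries with total coefficient $O(L)$, and Lemma~\ref{lem:lcu} applies.
\end{proof}

The simulator answers queries with the circuits of Lemma~\ref{lem:impl}. Inverse queries use the opposite sign. The operator $\overline{H_f}$ is obtained from~\eqref{eq:def} by replacing $U$ with $\overline U$. Conjugate and transpose queries are therefore answered in the same way, on the same database. It remains to bound the effect of the truncation. Set
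\[
d=\max\big\{t,\ 300(q+1),\ \lceil\lg(16q/\epsilon)\rceil\big\},\qquad L=(q+1)d.
\]

Let $G$ be $\widehat H$ or $H_L$, possibly controlled or conjugated. By Lemma~\ref{lem:dec}, $\|G^k\Lambda_r\|\le(2\sqrt{r+k})^k$. If $r\le qd$ and $k\ge d$, then $r+k\le(q+1)k$. Using $k!\ge(k/e)^k$, we get
\[
\frac{(\pi/2)^k}{k!}\,\|G^k\Lambda_r\|\le\Big(\pi e\sqrt{\tfrac{q+1}k}\Big)^k\le2^{-k}.
\]
So on weight at most $qd$, the unitary $e^{\pm i\pi G/2}$ is within $\eta=2^{1-d}$ of its Taylor polynomial of degree $d-1$. On that subspace the Taylor polynomials for $\widehat H$ and $H_L$ coincide, because the weight stays at most $L$.

Consider the formal run in which each Hamiltonian query is replaced by this Taylor polynomial. Each query raises the weight by at most $d$, and a query to $\widehat O$ raises it by at most one. The weight is thus at most $t+(q-1)d\le qd$ before every query, and at most $L$ at the end. After $j$ queries, the formal vector has norm at most $(1+\eta)^j$.

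The true run and the truncated run are both unitary. By telescoping, each of them ends within
\[
\sum_{j<q}\eta(1+\eta)^j=(1+\eta)^q-1\le2q\eta\le\epsilon/4
\]
of the formal run. This proves the first claim. It also shows that the true and truncated runs are within $\epsilon/2$ of each other. Implementing each truncated query with error $\epsilon/(2q)$ proves the second claim.\qed

\subsection{Consequences for Reductions}

A reduction only has to work for targets that the adversary actually hits. In a decision game, the remaining targets could cancel its advantage. We deal with them by testing candidate targets in the uniform case, and by postselection in the presence of advice.

The postselection step adapts the moment method for quantum advice of Liu~\cite{Liu23}; see also~\cite{HJL26}. Chung \emph{et al.}~\cite{CLMP13} used presampling for the analogous purpose against classical non-uniform reductions.

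\begin{theorem}\label{thm:barrier}
Suppose that one of the two attacks has average hitting probability at least $1-\delta+g$, where $g>0$. Let $\mathcal R$ be a $(T,\ell,\kappa)$-rewinding reduction from the $\delta$-security of $\Pi$ to $\mathcal G$.
\begin{enumerate}
\item If $\ell=0$, then for every $\epsilon\in(0,1)$ an oracle-free adversary of size $\poly(s,T,1/g,\lg(1/\epsilon))$ wins $\mathcal G$ with probability at least $\kappa-\epsilon$. It is constructed uniformly from $\Pi$, $\mathcal R$, $\delta$, $g$ and $\epsilon$.
\item For every $\ell$ and $\eta\in(0,1)$, an oracle-free adversary with quantum advice, of total size $\poly(s,T,\ell,1/\eta,\lg(1/g),\lg(1/\kappa))$, wins $\mathcal G$ with probability at least $(1-\eta)\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p(f)$ be the hitting probability of the attack for the target $f$.

\emph{Part 1.}
At least a $g/4$ fraction of the targets satisfy $p(f)\ge1-\delta+3g/4$. Take $r=\lceil(4/g)\ln(4/\epsilon)\rceil$ independent random targets, each with its own oracles. Except with probability $\epsilon/4$, one of them satisfies this inequality.

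For each target, estimate $p(f)$ by running the setup, the attack and the verifier $O(g^{-2}\lg(4r/\epsilon))$ times, using $O_f$ to check for hits. Except with probability $\epsilon/4$, all estimates are accurate to within $g/4$. Select the first target whose estimate is at least $1-\delta+g/2$, and run $\mathcal R$ with its oracles. Outside the two failure events, such a target exists and has $p(f)>1-\delta$. This procedure wins with probability at least $\kappa-\epsilon/2$.

Now replace the $r$ sets of oracles, one at a time, by independent simulators with $t=0$ and error $\epsilon/(2r)$. Theorem~\ref{thm:sim} applies because its algorithm may be unbounded, and so may include the challenger and the other oracles.

\emph{Part 2.}
Purify the interaction of $\mathcal R$ with the challenger. It becomes a unitary $V_f$ on the advice and a zero-initialised workspace, makes at most $T$ queries, and ends with a projector $Q_{\rm win}$. On the advice register, define
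\[
G_f=\bra0V_f^\dagger Q_{\rm win}V_f\ket0,\qquad a_j=2^{-\ell}\,\E\tr G_f^j.
\]
At least a $g$ fraction of the targets have $p(f)>1-\delta$, and for these $\|G_f\|\ge\kappa$. Hence $a_{2k}\ge g2^{-\ell}\kappa^{2k}$ for every $k$. Take $k=\lceil(\ell+1+\lg(1/g))/\eta\rceil$.

Let $\Theta_0$ be the state in which the advice register is maximally entangled with an extra register and $\reg F$ holds the empty database. Put $\Theta=\widehat G^k\Theta_0$, so that $\|\Theta\|^2=a_{2k}$. Started on $\Theta/\|\Theta\|$ with the purified oracles, $\mathcal R$ wins with probability
\begin{equation}\label{eq:power}
\frac{a_{2k+1}}{a_{2k}}\ge a_{2k}^{1/(2k)}\ge\kappa\,(g2^{-\ell})^{1/(2k)}\ge(1-\eta/2)\kappa.
\end{equation}
The first inequality is Jensen's, since the $a_j$ are the moments of a probability distribution on $[0,1]$.

We claim that $\Theta$ has a short approximate description. Starting from $\Theta_0$, repeat the following $k$ times with fresh workspaces: apply $\widehat V$, copy the win bit to a new qubit, and apply $\widehat V^\dagger$. This makes at most $2kT$ queries to the attack and to $O_f$. The vector $\Theta$ is the branch in which all copied bits are $1$ and all workspaces are zero.

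Selecting this branch is a contraction that does not act on $\reg F$. Apply the first claim of Theorem~\ref{thm:sim} with error $\epsilon'=\eta\kappa\|\Theta\|/16$. It gives a vector $\Theta'$ with $\|\Theta-\Theta'\|\le\epsilon'$ and weight at most $t=\poly(k,T,\lg(1/\epsilon'))$. The lower bound on $a_{2k}$ shows that $t$ is polynomial in the stated parameters. After normalisation, $\Theta$ and $\Theta'$ are within $\eta\kappa/8$ of each other.

Our adversary takes the list encoding of $\Theta'/\|\Theta'\|$ as advice. It runs $\mathcal R$ with the simulator for initial weight $t$ and error $\eta\kappa/4$. By~\eqref{eq:power}, it wins with probability at least $(1-\eta/2-\eta/8-\eta/4)\kappa$.
\end{proof}

We now state the asymptotic consequences. A reduction is \emph{efficient} if $T$ and $\ell$ are polynomial and $\kappa-c\ge1/\poly(n)$. To prove a negligible cheating probability means to give, for every polynomial $h$, an efficient reduction for $\delta=1-1/h(n)$.

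\begin{corollary}\label{cor:barrier}
Let $\Pi$ be an efficient protocol with $\gamma\ge1-\negl(n)$. Efficient rewinding reductions to a secure game cannot establish any of the following:
\begin{enumerate}
\item a negligible cheating probability, unless $m-n\in\omega(\lg n)$;
\item $\delta$-security for $\delta\ge1/\poly(n)$, unless $n-m\le O(\lg n)$;
\item for $\gamma=1$, a cheating probability of at most $N/(N+M-1)-2^{-\poly(n)}$;
\item for $\gamma=1$ and $v\le1/4$, $\delta$-security for $\delta\ge v/4+6v^2$.
\end{enumerate}
The game must be secure against quantum advice in items 3 and 4, and whenever $\ell>0$.
\end{corollary}

\begin{proof}
In item 1, there is a constant $b$ with $v\le n^b$ for infinitely many $n$. For large such $n$, Theorem~\ref{thm:attack} gives an average hitting probability of at least $1/(4(1+n^b))$. Apply Theorem~\ref{thm:barrier} with $1-\delta=g=1/(8(1+n^b))$.

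In item 2, we have $v\le\delta/4$ for infinitely many $n$. The average hitting probability is at least $\gamma-2\sqrt{v(1-\gamma)}-v$, which exceeds $1-\delta/2$ for large such $n$. Take $g=\delta/2$.

In items 3 and 4, Theorem~\ref{thm:attack} gives $g\ge2^{-\poly(n)}$, and we use the second part of Theorem~\ref{thm:barrier}.

In every case, taking $\epsilon$ or $\eta$ to be $(\kappa-c)/2$ gives a polynomial-size adversary with advantage at least $(\kappa-c)/2$ for infinitely many $n$.
\end{proof}

For $\ell=0$, the proofs of items 1 and 2 only need $\kappa-c\ge2^{-\poly(n)}$, since the cost is polynomial in $\lg(1/\epsilon)$. They therefore also exclude assumptions that bound the advantage of polynomial-time adversaries by an exponentially small quantity: the oracle-free adversary retains half of the reduction's advantage. Likewise, a reduction of subexponential size gives an adversary whose size is polynomially related to it.

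\section{Black-Box Impossibility of Fiat-Shamir under Rewinding}

A Fiat-Shamir instantiation in the CRQS model is a protocol $\Pi$ as above~\cite{DLS24}. The compiled protocol $\Pi[\Sigma]$ derives the challenge of $\Sigma$ from the commitment using $\Pi$, and accepts if both verifiers accept.

A rewinding reduction for \emph{universal soundness error $1-\delta$} is defined like Definition~\ref{def:red}, with two changes. It must work for every special-sound protocol $\Sigma$ and every unitary prover that makes $\Pi[\Sigma]$ accept a false statement with probability above $1-\delta$. In place of $O_f$, it has superposition access to the prover and the verification predicate of $\Sigma$. As in~\cite{BDG13,DLS24}, these need not be efficient.

\begin{corollary}\label{cor:fs}
Theorem~\ref{thm:barrier} and Corollary~\ref{cor:barrier} hold for rewinding reductions for universal soundness error $1-\delta$. Conversely, a statistically $\delta$-secure $\Pi$ has universal soundness error at most $1-\delta$.
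\end{corollary}

\begin{proof}
We use the protocol $\Sigma^f$ for the empty language from~\cite{BDG13,DLS24}. Its honest prover is trivial, and its verifier accepts exactly when $y=f(a)$. Completeness is vacuous, and special soundness holds because each commitment has one accepting challenge.

A prover convinces $\Pi[\Sigma^f]$ exactly when it hits $f$. A superposition query to the verification predicate costs two queries to $O_f$. A reduction for universal soundness is thus a reduction in the sense of Definition~\ref{def:red}, with polynomial overhead.

For the converse, fix $\Sigma$ and a false statement. Let $f(a)$ be the unique challenge that can be answered, or an arbitrary value if there is none. Any accepted proof hits $f$.
\end{proof}

\section{An Unconditionally Secure Protocol Matching the Attack}

Assume $v\le1/4$, so that $m\le n$ and $N\ge4$. Let $\F=\F_{2^n}$, with field trace $\Tr$. We use the stabilizer form~\cite{BBRV02} of the mutually unbiased bases of Wootters and Fields~\cite{WF89}.

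For $x,z\in\F^4$, define Pauli operators on $4n$ qubits by
\[
X(x)\ket t=\ket{t+x},\qquad Z(z)\ket t=(-1)^{\Tr(z\cdot t)}\ket t.
\]
For fixed $a\in\F$, the operators $X(x)Z(ax)$ commute. Choose Hermitian multiples of them as $x$ ranges over an $\F_2$-basis of $\F^4$. Their products form a representation $R_a$ of the additive group $\F^4$, with $R_a(x)$ equal to $X(x)Z(ax)$ up to a phase. Since $R_a(x)$ is traceless for $x\neq0$, this is the regular representation. Hence there is an orthonormal basis $\{\ket u_a\}_{u\in\F^4}$ with
\[
R_a(x)\ket u_a=(-1)^{\Tr(x\cdot u)}\ket u_a.
\]
Measuring in this basis amounts to measuring $4n$ commuting Pauli operators, which is efficient.

Fix $\F_2$-independent elements $\beta_1,\dots,\beta_m\in\F$. Let $\nu_a=(1,a,a^2,a^3)$ and
\[
y(a,u)=\big(\Tr(\beta_i\,\nu_a\cdot u)\big)_{i=1}^m.
\]

\begin{quote}
\textbf{Protocol} $\Pi_{\rm cubic}$

\textbf{Setup:} $4n$ EPR pairs.

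\textbf{Prover:} On input $a$, measure in the complex conjugate of the basis $\{\ket u_a\}_u$. Send $(a,y(a,u),u)$, where $u$ is the outcome.

\textbf{Verifier:} On $(a,y,u)$, measure in the basis $\{\ket u_a\}_u$. Accept if the outcome is $u$ and $y=y(a,u)$.
\end{quote}

\begin{theorem}\label{thm:protocol}
For $v\le1/4$, the protocol $\Pi_{\rm cubic}$ is perfectly correct, has a uniform challenge for every $a$, and is statistically $(v/4-2v^2)$-secure.
\end{theorem}

The security proof exhibits a dual solution to a state discrimination problem, as in the analysis of the case $m=n$ in~\cite{DLS24}. The protocol and the dual solution are different.

\begin{proof}
In an honest execution the two outcomes are equal and uniform. The map $u\mapsto y(a,u)$ is linear and surjective, so the challenge is uniform.

Fix any $f$. Let $P_b$ project onto the span of the vectors $\ket u_b$ with $y(b,u)=f(b)$. It has rank $2^{4n}/M$. Define
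\[
\Omega=\frac12\Big(I+\frac1\lambda\sum_bP_b\Big),\qquad\text{so that}\qquad\tr\Omega=2^{4n}.
\]
We will show that every $\psi=\ket u_a$ with $y(a,u)=f(a)$ satisfies
\begin{equation}\label{eq:dual}
\Omega\ge(1+v/4-v^2)\proj\psi.
\end{equation}
This suffices. A cheating prover applies some POVM $\{T_{a,u}\}$, and its hitting probability is at most
\[
2^{-4n}\sum_{y(a,u)=f(a)}\tr\big(T_{a,u}^{\mathsf T}\proj u_a\big)\le\frac{2^{-4n}\tr\Omega}{1+v/4-v^2}\le1-\frac v4+2v^2.
\]

Fix such a $\psi$. Let $\omega(\cdot)=\bra\psi\cdot\ket\psi$, and let $\Delta_b=P_b-I/M$ for $b\ne a$. We check the hypotheses of Lemma~\ref{lem:mom}.

By Fourier expansion, $\Delta_b$ is a linear combination of the operators $X(\theta\nu_b)Z(b\theta\nu_b)$, where $\theta$ is a nonzero element of the span of the $\beta_i$. A product of at most four such operators is a multiple of some $X(x)Z(z)$ with
\[
z+ax=\sum_j(b_j+a)\,\theta_j\,\nu_{b_j}.
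\]
Any four distinct vectors $\nu_b$ are linearly independent over $\F$, by the Vandermonde determinant. If some index occurs exactly once, we therefore have $z\ne ax$. In that case $X(x)Z(z)$ anticommutes with some $R_a(x')$, and its expectation in $\psi$ is zero. This is the first hypothesis.

Since $P_b$ is a projector, $\Delta_b^2=\sigma^2I+(1-2/M)\Delta_b$. Together with the first hypothesis, this gives
\[
\omega(\Delta_b^2)=\sigma^2,\qquad\omega(\Delta_b^3)\ge0,\qquad\omega(\Delta_b^2\Delta_c^2)=\omega(\Delta_b\Delta_c^2\Delta_b)=\sigma^4\quad(b\ne c).
\]
By Lemma~\ref{lem:mom}, the operator $\Gamma=(2\lambda)^{-1}\sum_{b\ne a}\Delta_b$ satisfies
\[
\omega(\Gamma)=0,\qquad\omega(\Gamma^2)=\Big(1-\frac1N\Big)\frac v4,\qquad\omega(\Gamma^3)\ge0,\qquad\omega(\Gamma^4)\le\frac{v^2}4.
\]

Let $B=\Omega-P_a/(2\lambda)$. Then $B\ge I/2$, and $B=\rho I+\Gamma$ with $\rho=1-1/(2N)$. We have the identity
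\[
\rho B^{-1}=I-\frac\Gamma\rho+\frac{\Gamma^2}{\rho^2}-\frac{\Gamma^3}{\rho^3}+\frac{\Gamma^4B^{-1}}{\rho^3}.
\]
Here $B$ commutes with $\Gamma$ and $B^{-1}\le2I$. Also $\rho^2\ge1-1/N$ and $\rho^3\ge(7/8)^3>1/2$. It follows that
\[
\rho\,\omega(B^{-1})\le1+v/4+v^2.
\]
By Cauchy-Schwarz, $B\ge\proj\psi/\omega(B^{-1})$. Since $P_a\ge\proj\psi$, we conclude that
\[
\Omega\ge\Big(1-\frac1{2N}-\frac v4-v^2+\frac M{2N}\Big)\proj\psi=\Big(1+\frac v4-v^2\Big)\proj\psi,
\]
which is~\eqref{eq:dual}.
\end{proof}

\begin{corollary}\label{cor:match}
There are efficient, perfectly correct protocols with uniform challenges that unconditionally achieve:
\begin{enumerate}
\item cheating probability at most $N/M$;
\item $\delta\ge\frac18\min\{v,1/32\}$, for all $m$ and all $n\ge5$.
\end{enumerate}
Hence the thresholds in items 1 and 2 of Corollary~\ref{cor:barrier} are exact. Its items 3 and 4 are tight to first order as $m-n\to\infty$ and $n-m\to\infty$, respectively.
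\end{corollary}

\begin{proof}
For the first protocol, which is from~\cite{DLS24}, use a common random $m$-bit string as the challenge. It lies in the image of $f$ with probability at most $N/M$.

For the second, run $\Pi_{\rm cubic}$ with $m'=\min\{m,n-4\}$ and append $m-m'$ common random bits. Hitting $f$ requires hitting its $m'$-bit prefix. The parameter $v'=(2^{m'}-1)/N$ lies between $\min\{v,1/32\}$ and $1/16$, so Theorem~\ref{thm:protocol} gives $\delta\ge v'/8$.

The first protocol has negligible cheating probability when $m-n\in\omega(\lg n)$. The second has $\delta\ge1/\poly(n)$ when $n-m\le O(\lg n)$. Finally, $N/(N+M-1)=(1-o(1))N/M$ as $m-n\to\infty$, and Theorem~\ref{thm:protocol} matches item 4 up to $O(v^2)$.
\end{proof}

\appendix
\section{Technical Lemmas for Theorems~\ref{thm:attack} and~\ref{thm:protocol}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Expand the powers of $\Xi$. By the first hypothesis, nothing survives in degree one, and only words with a single repeated index survive in degrees two and three. This gives the first three statements.

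In degree four, the surviving words have the forms $bbbb$, $bbcc$, $bccb$ and $bcbc$, with $b\ne c$. Words of the first form contribute at most $\omega(\Delta_b^2)\le\sigma^2$ each. Those of the next two forms contribute at most $\sigma^4$ by hypothesis. For the last form, Cauchy-Schwarz gives
\[
|\omega(\Delta_b\Delta_c\Delta_b\Delta_c)|^2\le\omega(\Delta_b\Delta_c^2\Delta_b)\,\omega(\Delta_c\Delta_b^2\Delta_c)\le\sigma^8.
\]
Hence
\[
\omega(\Xi^4)\le\lambda^{-4}(N\sigma^2+3N^2\sigma^4)=v/\lambda^2+3v^2.
\]
Since $M\ge2$, we have $1/\lambda\le2v$. The right side is thus at most $4v^3+3v^2$, which is at most $4v^2$ when $v\le1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
As $z=\cos(\pi(x-1)/2)$, we have
\begin{equation}\label{eq:cos}
0\le1-z\le\frac{\pi^2}8(x-1)^2.
\end{equation}

For the first inequality, it suffices to show $z\ge(3x-x^3)/2$. Note that
\[
\frac{3x-x^3}2=1-\frac{(x-1)^2(x+2)}2.
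\]
For $x\ge1/2$, the claim follows from~\eqref{eq:cos} because $(x+2)/2\ge5/4>\pi^2/8$. For $x\le1/2$, we use $z\ge\pi x/2-\pi^3x^3/48$ together with $(\pi-3)/2\ge(\pi^3/48-1/2)/4$.

For the second inequality, direct expansion gives
\[
1+\frac t2-\frac{t^2}8+\frac{t^3}{16}-x=\frac{(x-1)^4(x^2+4x+5)}{16}\le\frac{5t^4}{16},
\]
where we used $x^2+4x+5\le5(x+1)^4$. Next, by~\eqref{eq:cos} and the bound $x/(x+1)^4\le27/256$,
\[
x-\frac{xz(3-z^2)}2=\frac{x(1-z)^2(2+z)}2\le\frac32\Big(\frac{\pi^2}8\Big)^2\frac{x\,t^4}{(x+1)^4}\le\frac{t^4}4.
\]
Adding the two bounds proves the claim.
\end{proof}

\end{document}
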